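\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathsf d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}

\begin{document}

\title{Uniformly Smooth Geodesic Spaces without Nonlinear Type 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alexandrov spaces of non-negative curvature and $2$-uniformly smooth Banach spaces both have Markov type $2$. The two classes are defined by the same inequality, Ohta's $2$-uniform smoothness or $S$-concavity, in which $S=1$ is the Alexandrov case. We show that this inequality does not imply type $2$ for any $S>1$. For each $S>1$ we construct a compact $S$-concave geodesic space which has neither Enflo type $2$ nor Markov type $2$, and from whose subsets Hilbert-valued Lipschitz maps cannot be extended with bounded loss. The building blocks are convex Finsler domains containing Hamming cubes with arbitrarily short edges and almost Euclidean diagonals.
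\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Nonlinear type and smoothness}
Inequalities of nonlinear type limit the rate at which many short steps can add up to a long distance. A metric space $(X,\dd)$ has \emph{Enflo type $2$} if there is a constant $C$ such that, for every $n$ and all points $(x_z)_{z\in\{0,1\}^n}$ of $X$,
\begin{equation}\label{eq:enflo}
 \sum_z \dd(x_z,x_{\mathbf 1-z})^2\le C^2\sum_z\sum_{e=1}^n \dd(x_z,x_{z^e})^2 .
\end{equation}
Here $z^e$ is $z$ with its $e$-th coordinate flipped. Hilbert space satisfies \eqref{eq:enflo} with $C=1$ \cite{Enflo}. The space $X$ has \emph{Markov type $2$} if there is $C$ such that
\[
 \mathbb E\,\dd(f(Z_t),f(Z_0))^2\le C^2\,t\;\mathbb E\,\dd(f(Z_1),f(Z_0))^2
\]
for every stationary reversible Markov chain $(Z_t)$ on a finite set, every map $f$ from that set to $X$, and every $t\in\mathbb N$. Markov type $2$ implies Enflo type $2$ \cite[Proposition~1]{NS}. Ball \cite{Ball}, who introduced it, proved that it allows Hilbert-valued Lipschitz maps to be extended from any subset of $X$, with a bounded loss in the Lipschitz constant.

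Two basic theorems derive Markov type $2$ from smoothness of the distance. Naor--Peres--Schramm--Sheffield \cite{NPSS} proved it for $2$-uniformly smooth Banach spaces. Ohta \cite{OhtaMarkov} proved it for Alexandrov spaces of non-negative curvature, for which Kirszbraun's extension theorem had been obtained by Lang--Schroeder \cite{LS}. The first proof uses linear martingale decompositions, while the second uses an inequality that characterizes non-negative curvature. See \cite{EMN} for an overview of the metric invariants of Alexandrov spaces.

\subsection{Uniformly smooth geodesic spaces}
The hypotheses of these two theorems have a common form. A geodesic space is \emph{$S$-concave}, or \emph{$2$-uniformly smooth} with constant $S\ge1$, if
\begin{equation}\label{eq:S}
 \dd(o,c(t))^2\ge(1-t)\,\dd(o,c(0))^2+t\,\dd(o,c(1))^2-S\,t(1-t)\,\dd(c(0),c(1))^2
\end{equation}
for every point $o$, every constant-speed minimizing geodesic $c:[0,1]\to X$ and every $t\in[0,1]$. The case $S=1$ is non-negative curvature. Along the segments of a Banach space, \eqref{eq:S} is $2$-uniform smoothness \cite{BCL}. The condition has been studied on Finsler manifolds by Ohta \cite{OhtaFinsler} and on metric spaces by Kell \cite{Kell}.

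In \cite[Section~5]{OhtaMarkov}, Ohta proposed two metric versions of $2$-uniform smoothness. One relaxes the $\mathrm{CAT}(0)$ inequality, and he showed that it implies Enflo type $2$ for every value of its constant. The other is \eqref{eq:S}, with $S^2$ written for $S$, and for it his results cover only $S=1$. This leaves the question whether $S$-concave spaces with $S>1$ have Markov type $2$, or at least Enflo type $2$. A positive answer would unify the two theorems above. To our knowledge, the question has not been decided for any $S>1$.

\subsection{Main results}
We show that the answer is negative for every $S>1$. Our first result gives the basic examples. Throughout, $|\cdot|$ is the Euclidean norm.

\begin{theorem}[Theorem~\ref{thm:concave} and Proposition~\ref{prop:cube}]\label{thm:A}
For every $S>1$ and $0<\delta\le1/2$ there is $K<\infty$ with the following property. For every $n$ there are a compact $S$-concave geodesic space $X$ and points $(x_z)_{z\in\{0,1\}^n}$ in $X$ such that
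\[
 \dd(x_z,x_{z^e})\le\delta
 \quad\text{and}\quad
 (1-\delta)|z-z'|-K\le \dd(x_z,x_{z'})\le(1+\delta)|z-z'|+K
\]
for all $z,z'$ and $e$.
\end{theorem}

It follows that $S=1$ is the only value for which \eqref{eq:S} implies type $2$.

\begin{theorem}\label{thm:B}
For every $S>1$ there is a compact $S$-concave geodesic space $X_S$ which has neither Enflo type $2$ nor Markov type $2$.
\end{theorem}

The extension theorem fails as well.

\begin{theorem}\label{thm:C}
The space $X_S$ can be chosen so that, for every $M<\infty$, some $1$-Lipschitz map from a finite subset of $X_S$ to $\ell_2$ has no $M$-Lipschitz extension to $X_S$.
\end{theorem}

\begin{remark}
The spaces in Theorem~\ref{thm:A} are finite-dimensional Finsler domains whose tangent norms are almost Euclidean. They cannot be uniformly doubling, since the doubling constant controls the Markov type $2$ constant \cite{DLP}.
\end{remark}

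\subsection{Ideas and new ingredients}
We work in the product of the cube $[0,1]^n$ with $N$ auxiliary coordinates $y_1,\dots,y_N$. The coordinate $y_j$ responds to motions that involve about $k_j$ coordinates of the cube, where $k_1\ll\dots\ll k_N$. Each of the $N$ levels shortens the middle part of every edge very slightly. Level $j$ is switched off when the height $1-y_i^2$ grows at some level $i\ge j$. An edge benefits from all the levels, and a long diagonal from none.

The first ingredient is a smooth substitute for the sum of the $k$ largest squared entries of a vector. Its derivatives obey dimension-free $\ell_1$-estimates. These match the $\ell_\infty$-bound on the momentum of a geodesic that stays in the cube.

The second ingredient is a coupling between $y_j$ and the few largest momenta in the cube. It changes lengths by an arbitrarily small amount. Nevertheless, it helps to make the height $1-y_j^2$ essentially concave along geodesics, including those that move in a single coordinate of the cube. This produces a convex domain in which every path is denied the shortening once it moves many coordinates through the middle at once.

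The third ingredient handles the errors in the second variation of the distance. Each level contributes a small error, but the sum of these can be large. We show that it is large only if the geodesic enters the region where some level is switched on very steeply. A small extra term in the Hamiltonian then contributes a negative quantity that outweighs the whole sum.

\medskip
\noindent\textbf{Organization.}
Section~\ref{sec:prelim} recalls the second variation formula. Section~\ref{sec:trunc} constructs the truncated norms and the coupling, and Section~\ref{sec:metric} defines the metric. Sections~\ref{sec:convex} and~\ref{sec:S} prove convexity of the domain and $S$-concavity. Section~\ref{sec:cubes} deduces the main theorems, and Section~\ref{sec:problems} lists open problems.

\section{Preliminaries}\label{sec:prelim}
We recall two standard facts from the calculus of variations. Let $H(q,p)$ be a $C^1$ function on the cotangent bundle of an open subset of a Euclidean space. Assume that it is even, $2$-homogeneous and uniformly convex in $p$. Its Legendre transform is $F^2/2$, where $F$ is a reversible Finsler metric and $F^2$ is $C^1$. Every locally minimizing curve of constant speed lifts to a solution of Hamilton's equations. We call the projections of such solutions \emph{trajectories}.

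Let $\gamma:[0,1]\to\R^d$ be a trajectory with momentum $p(t)$, and suppose that $H$ is smooth near its lift. Let $c$ be a $C^2$ curve with $c(0)=\gamma(1)$ and $\dot c(0)=w$. Let $\mathcal E(s)$ be the energy $\int F^2/2$ of the path $t\mapsto\gamma(t)+t(c(s)-c(0))$. Then
\begin{equation}\label{eq:second}
 \mathcal E''(0)=\ip{p(1)}{\ddot c(0)}
 +\int_0^1\Big(H_{pp}^{-1}[\,w-tH_{pq}w\,]-t^2H_{qq}[w]\Big)\,dt ,
\end{equation}
where $B[w]=\ip{Bw}{w}$. This is the usual second variation formula, with the Hessian of the Lagrangian expressed through that of $H$.

\section{Truncated norms and the coupling function}\label{sec:trunc}
This section builds the two non-quadratic functions that enter the Hamiltonian. Its implicit constants are absolute; in particular they do not depend on $n$. The letter $e$ indexes the coordinates of $\R^n$. We write $h\preceq P$ if $|h_e|\le|P_e|$ for all $e$.

\subsection{Truncated norms}
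Fix a probability measure $m$ supported in $[1,2]$, with a smooth density bounded by $2$. For an integer $1\le k\le n$ and $P\in\R^n$, put
\[
 Q_k(P)=\min_{\lambda\ge0}\Big\{k\lambda^2+\sum_e\int(|P_e|-\theta\lambda)_+^2\,dm(\theta)\Big\}.
\]
This is a smoothed square of the classical $K$-functional between $\ell_2$ and $\ell_\infty$; see \cite{BL}. Let $\lambda_k$ be the minimizer, and let $[P]_k^2$ be the sum of the $k$ largest of the numbers $P_e^2$.

\begin{lemma}\label{lem:Q}
The function $Q_k$ is even, $2$-homogeneous and $C^1$. On $\{P\ne0\}$ it is smooth and has the following properties.
\begin{enumerate}
\item[(i)] $[P]_k^2/5\le Q_k\le[P]_k^2$.
\item[(ii)] If $k\le k'$, then $\lambda_{k'}\le\lambda_k$, $k\lambda_k\le k'\lambda_{k'}$ and $Q_{k'}-Q_k\ge(k'-k)\lambda_{k'}^2$.
\item[(iii)] $\partial_eQ_k$ lies between $0$ and $2P_e$, and its modulus is non-decreasing in $k$. Moreover $\|\nabla Q_k\|_1\le2k\lambda_k\le2\sqrt{kQ_k}$ and $|\nabla Q_k|\le2\sqrt{Q_k}$.
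\item[(iv)] If $k\le k'$, then $0\le\nabla^2Q_k\le\nabla^2Q_{k'}\le2\,\mathrm{Id}$.
\item[(v)] $\|\nabla^2Q_k\,h\|_1\lesssim\min\{\|h\|_1,\sqrt k\,|h|\}$. There is $d\in[0,1]^n$ with $|d|^2\le4k$ such that $|(\nabla^2Q_k\,h)_e|\lesssim d_e|P_e|$ whenever $h\preceq P$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $P\neq0$ the minimizer $\lambda=\lambda_k$ is positive and solves
\begin{equation}\label{eq:lambda}
 k\lambda=\sum_e\int\theta\,(|P_e|-\theta\lambda)_+\,dm .
\end{equation}
The implicit function theorem gives smoothness. For the upper bound in (i), test with the $k$-th largest $|P_e|$. For the lower bound, use $P_e^2\le5(\lambda^2+(|P_e|-\theta\lambda)_+^2)$.

The right side of \eqref{eq:lambda} is non-increasing in $\lambda$, which gives the first two claims of (ii). The third follows by testing $Q_k$ with $\lambda_{k'}$. Next,
\[
 \partial_eQ_k=2\operatorname{sgn}(P_e)\int(|P_e|-\theta\lambda)_+\,dm .
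\]
This gives (iii) and the $C^1$ property at $0$. Also
\[
 \tfrac12\nabla^2Q_k[h]=\min_{t\in\R}\Big\{kt^2+\sum_e\int_{\theta\lambda<|P_e|}(h_e\operatorname{sgn}P_e-\theta t)^2\,dm\Big\},
\]
which gives (iv).

Finally, put
\[
 d_e=\int_{\theta\lambda<|P_e|}dm,\qquad
 g_e=\operatorname{sgn}(P_e)\int_{\theta\lambda<|P_e|}\theta\,dm,\qquad
 Z=k+\sum_e\int_{\theta\lambda<|P_e|}\theta^2\,dm .
\]
Then $\frac12\nabla^2Q_k=\operatorname{diag}(d)-g\otimes g/Z$. We have $|g_e|\le2d_e$ and $\|g\|_1\le Z$, and \eqref{eq:lambda} reads $\sum_e|g_eP_e|=\lambda Z$. If $d_e\ne0$, then $|P_e|>\lambda$. The bound on the density of $m$ gives $\int(|P_e|/\lambda-\theta)_+\,dm\ge d_e^2/4$, so $|d|^2\le4k$ by \eqref{eq:lambda}. These facts imply (v).
\end{proof}

\subsection{The coupling function}
Fix a smooth odd function $\alpha$ with $0\le\alpha(s)/s\le1$, such that $\alpha(s)=0$ for $|s|\le1$ and $\alpha(s)=s$ for $|s|\ge2$. Let $2k\le n$ and $R\ge2$. For $z\in[-2,2]^n$, $P\ne0$ and $\nu\in\R$, define
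\begin{gather*}
 L=Q_{2k}(P)-Q_k(P),\qquad \eta=R\sqrt k\,\nu,\qquad \ell=6\sqrt{(L+\eta^2)/k},\\
 A_e=\ell\,\alpha(P_e/\ell),\qquad \Gamma(z,P,\nu)=\nu\ip zA .
\end{gather*}
Set $\Gamma=0$ when $P=0$. The function $\Gamma$ is linear in $z$, and it is even and $2$-homogeneous in $(P,\nu)$. To state its estimates, let
\[
 I=\{e:|P_e|\ge\ell\},\qquad B_e=|P_e|\mathbf 1_I(e)+|\partial_eL|,\qquad \omega_e=\mathbf 1_I(e)+|\partial_eL|/\ell .
\]
We write $\partial_\zeta$ for the derivative with respect to $z$ in a direction $\zeta$.

\begin{lemma}\label{lem:Gamma}
The function $\Gamma$ is $C^1$. On $\{P\ne0\}$ it is smooth and has the following properties.
\begin{enumerate}
\item[(i)] $B_e\lesssim|P_e|$, $\omega_e\lesssim1$, $\|\omega\|_1\lesssim k$, and
\[
 \|A\|_1+\|B\|_1+\sum_e\omega_e|P_e|+|\partial_\nu\Gamma|\lesssim\sqrt{kL}.
\]
\item[(ii)] $\ip PA\lesssim Q_k\lesssim\ip PA+L+\eta^2$.
\item[(iii)] $|\partial_{z_e}\Gamma|\lesssim P_e^2/R$ and $|\partial_{P_e}\Gamma|\lesssim B_e/R$. Also $|\partial_\nu\partial_{P_e}\Gamma|\lesssim\omega_e$ and $|\partial_\nu^2\Gamma|\lesssim Rk$.
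\item[(iv)] $\|\nabla_P^2\Gamma\,h\|_1\lesssim\|h\|_1/R$. If $h\preceq P$, then $|(\nabla_P^2\Gamma\,h)_e|\lesssim|P_e|/R$.
\item[(v)] If $\zeta\preceq P$, then $|\partial_\zeta\partial_{P_e}\Gamma|\lesssim|\nu|B_e$ and $\partial_\zeta\partial_\nu\Gamma=\ip\zeta A+O(\eta^2)$.
\item[(vi)] The Hessian of $\Gamma$ in the variables $(P,\eta)$ has norm $O(1/R)$. Its Hessian in $(z,P,\eta)$ has norm $O((1+\|P\|_\infty)/R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:Q}(ii), $L\ge k\lambda_k^2/4$. Hence $\ell\ge3\lambda_k$, and clearly $\ell\ge6R|\nu|$. By \eqref{eq:lambda},
\[
 \sum_{e\in I}|P_e|\le3\sum_e(|P_e|-2\lambda_k)_+\le3k\lambda_k ,
\]
so $\#I\le k$. The formula for $\nabla Q_k$ gives $|\partial_eL|\lesssim\lambda_k$ and $\|\nabla L\|_1\lesssim k\lambda_k$. Homogeneity gives $\sum_e|P_e\partial_eL|=2L$. We have
\[
 \nabla_P\ell=\frac{18\nabla L}{k\ell},\qquad
 \nabla_P^2\ell=\frac{18\nabla^2L}{k\ell}-\frac{\nabla_P\ell\otimes\nabla_P\ell}{\ell},\qquad
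 \nu\,\partial_\nu\ell=\frac{36\eta^2}{k\ell}\le\ell .
\]
In particular $\|\nabla_P\ell\|_\infty\lesssim1/k$ and $\|\nabla_P\ell\|_1\lesssim1$. Also $|\partial_\nu\ell|+|\nu\,\partial_\nu^2\ell|\lesssim R$.

Put $s_e=P_e/\ell$ and $\tilde\alpha_e=\alpha(s_e)-s_e\alpha'(s_e)$. Both $\tilde\alpha_e$ and $\alpha''(s_e)$ vanish unless $1\le|s_e|\le2$, which holds for at most $k$ indices. Differentiation gives
\begin{equation}\label{eq:dGamma}
 \partial_{P_e}\Gamma=\nu\big(z_e\alpha'(s_e)+\ip z{\tilde\alpha}\,\partial_{P_e}\ell\big),\qquad
 \partial_\nu\Gamma=\ip zA+\nu\,\partial_\nu\ell\,\ip z{\tilde\alpha}.
\end{equation}
Part (i) follows. Part (ii) follows from $\ip PA\le[P]_k^2\le\ip PA+4k\ell^2$.

The bracket in \eqref{eq:dGamma} depends on $\nu$ only through $\ell$. Both the bracket and its image under $\ell\partial_\ell$ are $O(\omega_e)$. Since $\ell\omega_e\le B_e$ and $|\nu|\le\ell/R$, this gives the two middle estimates in (iii). The first follows from $\partial_{z_e}\Gamma=\nu A_e$. The last follows by differentiating the second formula in \eqref{eq:dGamma}. The first derivatives tend to zero as $P\to0$, so $\Gamma$ is $C^1$.

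For (iv), put $g_e=z_e\alpha''(s_e)(h_e-s_e\ip{\nabla_P\ell}h)/\ell$. Then
\[
 \nabla_P^2\Gamma\,h=\nu\big(g-\ip sg\nabla_P\ell+\ip z{\tilde\alpha}\nabla_P^2\ell\,h\big).
\]
We have $\|g\|_1\lesssim\|h\|_1/\ell$, and $\|\nabla_P^2\ell\,h\|_1\lesssim\|h\|_1/(k\ell)$ by Lemma~\ref{lem:Q}(v). If $h\preceq P$, then $|\ip{\nabla_P\ell}h|\lesssim\ell$, and therefore
\[
 |g_e|\lesssim|P_e|/\ell,\qquad |\ip sg|\lesssim k,\qquad
 |\partial_{P_e}\ell|+|(\nabla_P^2\ell\,h)_e|\lesssim|P_e|/(k\ell).
\]
This proves (iv).

Replacing $z$ by $\zeta$ in \eqref{eq:dGamma} gives (v), since $|\ip\zeta{\tilde\alpha}|\lesssim k\ell$ when $\zeta\preceq P$. For arbitrary $\zeta$ it gives $|\partial_\zeta\nabla_P\Gamma|\lesssim|\nu||\zeta|$ and $|\partial_\zeta\partial_\nu\Gamma|\lesssim\sqrt k\,\|P\|_\infty|\zeta|$. These derivatives vanish if $I$ is empty, and otherwise $|\nu|\le\|P\|_\infty/R$. Now (vi) follows from these bounds, (iii) and (iv), because the Euclidean operator norm of a symmetric matrix is at most its operator norm on $\ell_1$.
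\end{proof}

\section{The Finsler metric}\label{sec:metric}
We now define the domain and the Hamiltonian, and we write down the equations of motion.

\subsection{Parameters and the domain}
There are three parameters, chosen in this order: a number $\Lambda\ge8$, a small $\eps$ with $1/\eps\in\mathbb N$, and a large integer $R$. The others are listed in Table~\ref{tab}. The dimension $n\ge k_N$ is arbitrary.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|}
\hline
Symbol & Role\\ \hline
$N=\eps^{-5}$ & number of levels\\
$r_j=R^j$, $k_j=r_j^2$ $(0\le j\le N)$ & length scale and number of coordinates at level $j$\\
$\sigma=\eps^2$ & height at which a level is switched off\\
$\tau=\eps^{-10}$ & amplification of heights between levels\\
$\kappa=\eps^6$ & size of the term that absorbs accumulated errors\\
$\beta=R^{-1/2}$ & size of the corrections to the constraints\\ \hline
\end{tabular}
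\smallskip
\caption{Parameters of the construction.}\label{tab}
\end{table}

From now on, the constants $C$ and $c_0>0$, and those implicit in $\lesssim$ and $O(\cdot)$, depend only on $\Lambda$. Constants $C_\eps$ depend only on $\Lambda$ and $\eps$. The letter $\varrho$ stands for a quantity of the form $C_\eps/R$. All of these may change from line to line, and none depends on $n$. We always take $\eps$ small in terms of $\Lambda$, and $R$ large in terms of $\Lambda$ and $\eps$.

Fix smooth functions $a,b,\Theta:\R\to[0,1]$ as follows.
\begin{itemize}
\item $a=1$ on $[2/\Lambda,1-2/\Lambda]$, and $a$ is compactly supported in $(0,1)$.
\item $b=1$ on $\operatorname{supp}a$, and $b(0)=b(1)=0$.
\item $\Theta$ is non-increasing, equals $1$ on $(-\infty,1/2]$, and vanishes on $[1,\infty)$.
\end{itemize}
For $(z,y)\in\R^n\times\R^N$ and $1\le j\le N$, put
\begin{gather*}
 \xi_j=1-y_j^2,\qquad \Xi=\sum_{i=1}^N\xi_i,\qquad u_j=\sum_{i\ge j}\tau^{i-j}\xi_i,\qquad u_{N+1}=0,\\
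 \psi_j=u_j-\xi_j=\tau u_{j+1},\qquad \chi_j=\exp(-\psi_j),\qquad
 \mu=\frac\Lambda N\sum_{j=1}^N\Theta(u_j/\sigma).
\end{gather*}
The \emph{constraints} are the functions $z_e$, $1-z_e$,
\[
 G_j=\xi_j+\beta\,\Xi,\qquad
 G_{j,E}=1-\exp(-u_j)+\beta\,\Xi-\frac{2\sigma}{k_j}\sum_{e\in E}b(z_e),
\]
where $E$ ranges over the sets of $k_j$ indices. Let $\Phi$ be the minimum of all the constraints, and let $\Omega=\{\Phi>-2\beta\}$.

At a given point, we call an index $e$ \emph{middle} if $z_e\in\operatorname{supp}a$, and a level $j$ \emph{active} if $\sigma/2<u_j<\sigma$. We write $a_e=a(z_e)$.

\begin{lemma}\label{lem:domain}
On $\Omega$ we have $\xi_j,\psi_j\ge-C_\eps\beta$, $|y_j|\le2$ and $1/C_\eps\le\chi_j\le2$. Moreover:
\begin{enumerate}
\item[(i)] If $u_j\le\sigma$, there are fewer than $k_j$ middle indices.
\item[(ii)] If $u_j\le3\sigma$, then $|\xi_i|+|\psi_i|\lesssim\sigma\tau^{j-i}$ and $\chi_iy_i^2\ge1/2$ for all $i\ge j$.
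\item[(iii)] If $u_j\ge\sigma/2$, then $u_i\ge\tau\sigma/4$ for all $i<j$. In particular, at most one level is active.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertions follow from $G_j>-2\beta$ and $\xi_i\le1$. If $u_j\le\sigma$ and $E$ consists of $k_j$ middle indices, then $G_{j,E}\le\sigma+N\beta-2\sigma<-2\beta$. This proves (i). Parts (ii) and (iii) follow from $u_j\ge\tau^{i-j}u_i-C_\eps\beta$ for $i\ge j$.
\end{proof}

Thus only the active level, if there is one, contributes to the derivatives of $\mu$. If that level is $i$, then
\begin{equation}\label{eq:dmu}
 d\mu=\Lambda\eps^3\,\Theta'(u_i/\sigma)\,du_i .
\end{equation}

\subsection{The Hamiltonian and its flow}
Let $p_e$ and $k_j\nu_j$ be the momenta conjugate to $z_e$ and $y_j$. Put
\[
 P_e=\exp(\mu a_e)\,p_e,\qquad \eta_j=r_j\nu_j,\qquad T_j=Q_{k_j}(P),\qquad \Delta_j=T_j-T_{j-1}.
\]
Let $\Gamma_j,A_j,B_j,\omega_j,L_j$ be the objects of Lemma~\ref{lem:Gamma} for $k=k_{j-1}$ and $\nu=\nu_j$. Then $\eta=\eta_j$ in that lemma, and $L_j\le\Delta_j\le T_j$.

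\begin{definition}
On $T^*\Omega$ let
\begin{equation}\label{eq:H}
 H=\frac12|P|^2+\frac12\sum_{j=1}^N\eta_j^2
 +\sum_{j=1}^N\Big(-\frac\eps2\,y_j^2\Delta_j+\kappa\chi_jy_j^2T_j+\eps\chi_jy_j\Gamma_j\Big).
\end{equation}
\end{definition}

By Lemma~\ref{lem:Q}(iv), the matrices $\nabla^2\Delta_j$ are non-negative and their sum is at most $2\,\mathrm{Id}$. Since $\kappa N=\eps$, Lemma~\ref{lem:Gamma}(vi) shows that the Hessian of $H$ in $(P,\eta)$ is $\mathrm{Id}+O(\eps)$ wherever $P\ne0$. So $H$ defines a reversible Finsler metric $F$ as in Section~\ref{sec:prelim}, and
\begin{equation}\label{eq:F}
 F^2=(1+O(\eps))\Big(\sum_e\exp(-2\mu a_e)\,dz_e^2+\sum_jk_j\,dy_j^2\Big).
\end{equation}

Let $v=\nabla_PH$. With the convention $y_0=y_{N+1}=0$, and with no $\kappa$-term for $j=0$,
\begin{equation}\label{eq:v}
 v=P+\sum_{j=0}^Nf_j\nabla T_j+\eps\sum_{j=1}^N\chi_jy_j\nabla_P\Gamma_j,\qquad
 f_j=\frac\eps2(y_{j+1}^2-y_j^2)+\kappa\chi_jy_j^2 .
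\end{equation}
Lemmas~\ref{lem:Q}(iii) and~\ref{lem:Gamma}(iii), applied to \eqref{eq:H}, give $v_e=(1+O(\eps))P_e$. By Lemma~\ref{lem:domain}(ii),
\begin{equation}\label{eq:f}
 \sum_{i\ge j}|f_i|\lesssim\eps\qquad\text{if }u_j\le3\sigma .
\end{equation}

Put $\Pi=\sum_ea_eP_ev_e\ge0$ and $\partial_j=\partial/\partial y_j$. If level $i$ is active, then $\Pi\lesssim T_i$ by Lemmas~\ref{lem:domain}(i) and~\ref{lem:Q}(i). Hamilton's equations are
\begin{align}
 \dot z_e&=\exp(\mu a_e)\,v_e,\label{eq:z}\\
 \dot P_e&=\dot\mu\,a_eP_e-\eps\exp(\mu a_e)\sum_j\chi_jy_j\nu_jA_{je},\label{eq:P}\\
 k_j\dot y_j&=k_j\nu_j+\eps\chi_jy_j\,\partial_\nu\Gamma_j,\label{eq:y}\\
 k_j\dot\nu_j&=\eps y_j\Delta_j-2\kappa\chi_jy_jT_j-\eps\chi_j\Gamma_j-\Pi\,\partial_j\mu
 +\sum_{i<j}\chi_i\,\partial_j\psi_i\,(\kappa y_i^2T_i+\eps y_i\Gamma_i).\label{eq:nu}
\end{align}
In \eqref{eq:P}, the two terms containing $a'$ have cancelled.

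Since $|A_{je}|\le|P_e|$, each $P_e$ either vanishes identically or never vanishes along a trajectory. Hence each $z_e$ is monotone. If $P\equiv0$, then $z$ is constant and $y$ is affine. Otherwise the trajectory is smooth, and Lemma~\ref{lem:Gamma}(iii),(v) gives
\begin{multline}\label{eq:yy}
 k_j\ddot y_j=k_j\dot\nu_j+\eps\,(\chi_jy_j)^{\boldsymbol\cdot}\,\partial_\nu\Gamma_j\\
 +\eps\chi_jy_j\Big(\ip{\dot z}{A_j}+O\Big(\eta_j^2+\frac{k_j|\dot\nu_j|}R+\sum_e\omega_{je}|\dot P_e|\Big)\Big)
\end{multline}
and
\begin{equation}\label{eq:Gdot}
 \big|(\chi_jy_j\partial_{P_e}\Gamma_j)^{\boldsymbol\cdot}\big|
 \lesssim|(\chi_jy_j)^{\boldsymbol\cdot}|\frac{B_{je}}R+|\nu_j|B_{je}+|y_j\dot\nu_j|\,\omega_{je}
 +|(\nabla_P^2\Gamma_j\,\dot P)_e| .
\end{equation}

\section{Convexity of the domain}\label{sec:convex}
In this section we show that the constraints cut out a convex set, which will be our space $X$.

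\begin{proposition}\label{prop:convex}
Along every trajectory in $\Omega$, the functions $\Xi$ and $G_j$ are concave, and $\ddot G_{j,E}\le0$ whenever $G_{j,E}\le0$.
\end{proposition}

\begin{proof}
This is clear if $P\equiv0$. Assume $P\ne0$, and put
\[
 V^2=\sum_j\big(\nu_j^2+y_j^2T_j/k_j\big).
\]

\step{Step 1: the heights.}
We have $|y_j|\sqrt{k_{j-1}L_j}\le k_jV/R$. So Lemma~\ref{lem:Gamma}(i), \eqref{eq:y} and \eqref{eq:P} give
\[
 |\dot y_j-\nu_j|\le\varrho V,\qquad |y_j\Gamma_j|\le\varrho k_jV^2,\qquad |\dot P_e|\le C_\eps V|P_e| .
\]
The sum over $i<j$ in \eqref{eq:nu} is bounded by $C_\eps k_{j-1}V^2$. So is $\Pi\,\partial_j\mu$ if the active level is below $j$. If $j$ itself is active, that term is $O(\eps^3\chi_jy_j^2T_j)$, by \eqref{eq:dmu} and Lemma~\ref{lem:domain}(ii). In all other cases it vanishes. Therefore
\begin{equation}\label{eq:ynu}
 y_j\dot\nu_j=\frac{y_j^2}{k_j}\big(\eps\Delta_j+O(\eps^3\chi_jT_j)\big)+O(\varrho V^2).
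\end{equation}
Multiply \eqref{eq:yy} by $y_j/k_j$ and use Lemma~\ref{lem:Gamma}(i) again. This gives
\[
 y_j\ddot y_j\ge\frac{\eps y_j^2}{k_j}\big(\Delta_j+\chi_j\ip{\dot z}{A_j}-C\eps^2\chi_jT_j\big)-C\eps\nu_j^2-\varrho V^2 .
\]
By \eqref{eq:z}, $\ip{\dot z}{A_j}\ge\ip P{A_j}/2$. By Lemma~\ref{lem:Gamma}(ii), $T_j\lesssim\Delta_j+\ip P{A_j}+\eta_j^2$. Since $\ddot\xi_j=-2\dot y_j^2-2y_j\ddot y_j$, we obtain
\begin{equation}\label{eq:xi}
 \ddot\xi_j\le-\nu_j^2-c_0\eps\chi_jy_j^2T_j/k_j+\varrho V^2 .
\end{equation}
Summing over $j$ gives $\ddot\Xi\le-V^2/C_\eps$. As $\beta=R^{-1/2}$, the term $\beta\ddot\Xi$ absorbs any error of the form $\varrho V^2$. In particular $\ddot G_j\le0$.

\step{Step 2: reduction for $G_{j,E}$.}
Consider a time at which $G_{j,E}\le0$. Then $u_j\le3\sigma$, so Lemma~\ref{lem:domain}(ii) applies and no level above $j$ is active. Put
\[
 W^2=\dot u_j^2+\sum_{i\ge j}\tau^{i-j}\big(\nu_i^2+T_i/k_i\big).
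\]
Then $W\le C_\eps V$, and \eqref{eq:xi} gives
\[
 \frac{d^2}{dt^2}\big(1-\exp(-u_j)\big)\le-c_0\eps W^2+\varrho V^2 .
\]
Call a vector $h$ \emph{admissible} if $\sum_{e\in E}|h_e|\lesssim k_j(W^2+\varrho V^2)$. By \eqref{eq:z},
\[
 \Big|\frac{d^2}{dt^2}b(z_e)\Big|\lesssim P_e^2+|\dot\mu\,a_eP_e|+|\dot v_e| .
\]
Since $\sigma=\eps^2$, it suffices to show that the three vectors on the right are admissible.

The first is admissible because $\sum_EP_e^2\lesssim T_j\le k_jW^2$. By the same bound and Cauchy--Schwarz, $h$ is admissible if
\[
 |h_e|\lesssim(W+\varrho V)|P_e|+W^2+\varrho V^2\quad\text{for all }e.
\]
It is also admissible if $\sum_E|h_e|\le C_\eps r_{j-1}r_jV^2$. We use the first criterion for the levels $i\ge j$ and the second for the levels $i<j$. For the latter, note that $\sqrt{T_i}\le\sqrt{T_j}\lesssim r_jV$.

\step{Step 3: the accelerations.}
Assign the term $\dot\mu\,a_eP_e$ in \eqref{eq:P} to the active level. Split $\dot P=h^++h^-$ into the contributions of the levels $i\ge j$ and $i<j$. By \eqref{eq:dmu} and Lemmas~\ref{lem:domain}(i) and~\ref{lem:Gamma}(i),
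\[
 |h^+_e|\lesssim W|P_e|,\qquad \|h^-\|_1\le C_\eps r_{j-1}r_jV^2 .
\]
These bounds also hold for the term $\dot\mu\,a_eP_e$ on its own. So this term and $\dot P$ are admissible. Three kinds of terms remain in the derivative of \eqref{eq:v}.

Consider $\dot f_i\nabla T_i$. The recursion $u_{i+1}=(u_i-\xi_i)/\tau$ gives
\[
 \sum_{i\ge j}|\dot f_i|\lesssim\sum_{i\ge j}\big(|\dot y_i|+|\dot\psi_i|\big)\lesssim|\dot u_j|+\sum_{i\ge j}|\dot y_i|\lesssim W+\varrho V .
\]
Since $|\partial_eT_i|\le2|P_e|$, the sum over $i\ge j$ is admissible. For $i<j$, use $|\dot f_i|\le C_\eps V$ and $\|\nabla T_i\|_1\le2r_i\sqrt{T_i}$.

Consider $f_i\nabla^2T_i\,\dot P$, and apply Lemma~\ref{lem:Q}(v). The contribution of $h^-$ is admissible by the $\ell_1$-bound. For $h^+$, the sum over $i\ge j$ has entries $O(W|P_e|)$ by \eqref{eq:f}. For $h^+$ and $i<j$, the sum over $E$ is at most $CW\sum_Ed_e|P_e|\lesssim Wr_i\sqrt{T_j}$.

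Finally, consider \eqref{eq:Gdot} at level $i$. Its first and last terms are at most $\varrho V|P_e|$, by Lemma~\ref{lem:Gamma}(i),(iv). By \eqref{eq:ynu}, the two middle terms, summed over $i\ge j$, are $O(W|P_e|+W^2+\varrho V^2)$. For $i<j$ they have $\ell_1$-norm $O(Vr_{i-1}\sqrt{T_i}+k_{i-1}V^2)$. Thus $\dot v$ is admissible.
\end{proof}

Since the $z_e$ are monotone, Proposition~\ref{prop:convex} has the following consequence.
\begin{equation}\label{eq:stay}
 \parbox{0.8\textwidth}{If $0\le s\le\beta$, a trajectory in $\Omega$ whose endpoints lie in $\{\Phi\ge-s\}$ is contained in $\{\Phi\ge-s\}$.}
\end{equation}

The set $\{\Phi\ge-\beta\}$ is a compact subset of $\Omega$. Any two of its points that are close enough are joined by an $F$-minimizing curve in $\Omega$, and this curve stays in the set by \eqref{eq:stay}. So each component of the set, with its length metric, is a compact geodesic space whose geodesics are trajectories.

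For $z\in\{0,1\}^n$ let $x_z=(z,\mathbf 1)$. The set $\{\Phi\ge0\}$ contains $\{0,1\}^n\times[0,1]^N$ and $[0,1]^n\times\{0\}$. Hence all the points $x_z$ lie in one component $X'$ of $\{\Phi\ge-\beta\}$.

\begin{definition}
Let $X=X'\cap\{\Phi\ge0\}$, equipped with the length metric $\dd$ of $X'$.
\end{definition}

By \eqref{eq:stay}, $X$ contains every geodesic of $X'$ whose endpoints are in $X$. So $X$ is a compact geodesic space.

\section{\texorpdfstring{$S$}{S}-concavity}\label{sec:S}
We now estimate the two parts of \eqref{eq:second}. Throughout this section, $\gamma:[0,1]\to\Omega$ is a trajectory of arbitrary speed with $P\ne0$, and $x=\gamma(1)$.

\subsection{A priori estimates}
\begin{lemma}\label{lem:apriori}
Along $\gamma$ we have $\|P\|_\infty\lesssim1$, $|\nu_j|+|\dot\nu_j|\lesssim1$ and $|\dot y_j-\nu_j|\le\varrho$. Each $u_j$ is within $C_\eps\beta$, in $C^1[0,1]$, of a non-negative concave function.
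\end{lemma}

\begin{proof}
The function $\tilde u_j=\sum_{i\ge j}\tau^{i-j}(G_i+2\beta)$ is non-negative and concave. It differs from $u_j$ by a multiple of $\Xi+2$ with coefficient at most $C_\eps\beta$. The function $\Xi$ is concave and bounded, so its total variation is at most $C_\eps$. At the times when $j$ is active we have $0\le\tilde u_j\le2\sigma$, so the variation of $\tilde u_j$ over those times is at most $4\sigma$. Each $\Theta(u_j/\sigma)$ therefore has variation $O(1)$, and $\int_0^1|\dot\mu|\lesssim1$.

Since $z_e$ is monotone and bounded, \eqref{eq:z} gives $\int_0^1|P_e|\lesssim1$. By \eqref{eq:P} and Lemma~\ref{lem:Gamma}(iii),
\[
 |\dot P_e|\le(|\dot\mu|+\varrho|P_e|)\,|P_e| .
\]
So $\log|P_e|$ has variation $O(1)$ unless $P_e\equiv0$. It follows that $\|P\|_\infty\lesssim1$.

Consequently $T_j\lesssim k_j$, $|\partial_\nu\Gamma_j|\lesssim k_{j-1}$ and $|\Gamma_j|\lesssim k_{j-1}|\nu_j|$. Equations \eqref{eq:y} and \eqref{eq:nu} give $|\dot y_j-\nu_j|\le\varrho$ and
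\[
 |\dot\nu_j|\lesssim\eps+\varrho\big(1+\max_i|\nu_i|\big).
\]
By the mean value theorem, $|\dot y_j|\le4$ at some time. Hence $\max_{j,t}|\nu_j|\lesssim1$. The remaining claims follow.
\end{proof}

Let $J$ be the largest level with $\max_\gamma u_J\ge\sigma/2$, and let $J=0$ if there is none. Put
\[
 \mu_0=\Lambda(N-J)/N,\qquad \bar\nu_j=\nu_j(1),\qquad
 \bar\partial f=\sum_j\bar\nu_j\,\partial_jf(x).
\]

\begin{lemma}\label{lem:J}
The following hold.
\begin{enumerate}
\item[(i)] $\mu\ge\mu_0$ along $\gamma$, and $\int_0^1(\mu-\mu_0)\,dt\lesssim\eps$.
\item[(ii)] $\sum_{j>J}|y_j(1)\bar\nu_j|\lesssim1$.
\item[(iii)] $\bar\partial u_j\le u_j(x)+C_\eps\beta$ for all $j$.
\item[(iv)] If $J\ge3$ and $u_{J-2}(x)<\sigma$, then $\bar\partial\psi_{J-2}\le-\tau^2\sigma/8$.
\end{enumerate}
\end{lemma}

\begin{proof}
A non-negative concave function $f$ on $[0,1]$ satisfies
\[
 f(t)\ge\min\{t,1-t\}\max f,\qquad \dot f(1)\le f(1).
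\]
If $f(1)<\max f$, it also satisfies $\dot f(1)\le f(1)-\max f$. By Lemma~\ref{lem:apriori}, we may apply these facts to $u_j$, with $\bar\partial u_j$ in place of $\dot f(1)$, up to errors $C_\eps\beta$. This gives (iii).

For $j<J$, Lemma~\ref{lem:domain}(iii) gives $\max_\gamma u_j\ge\tau\sigma/4$. Hence $u_j\ge\sigma$ on $[5/\tau,1-5/\tau]$. For $j>J$ we have $\Theta(u_j/\sigma)=1$ throughout. So $\mu\ge\mu_0$ everywhere, and $\mu\le\mu_0+\Lambda/N$ on that interval. This proves (i).

In the situation of (iv), $u_{J-1}(x)\le\sigma$. So $\bar\partial u_{J-1}\le-\tau\sigma/8$, and (iv) follows from $\psi_{J-2}=\tau u_{J-1}$.

For $j>J$, Lemma~\ref{lem:domain}(ii) gives $|\xi_j|\lesssim t_j^2$ along $\gamma$, where $t_j^2=\sigma\tau^{J+1-j}$. The function $-2y_j\nu_j$ is $O(1)$-Lipschitz and differs from $\dot\xi_j$ by at most $\varrho$. Averaging it over $[1-t_j,1]$ gives $|y_j(1)\bar\nu_j|\lesssim t_j+\varrho$. Summing proves (ii).
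\end{proof}

\subsection{The integral term}
We apply \eqref{eq:second} in coordinates $q=(Z,Y)$ adapted to $\gamma$:
\[
 Z_e=\int_0^{z_e}\exp(-\mu_0a(s))\,ds,\qquad Y_j=r_jy_j .
\]
The conjugate momenta are $(\tilde p,\eta)$, where
\[
 P_e=\exp(\varphi_e)\,\tilde p_e,\qquad \varphi_e=(\mu-\mu_0)a_e .
\]
Since $R$ is large, the functions $u_j$, $\chi_jy_j$ and $\chi_jy_j^2$ have gradient $O(1/r_j)$ and Hessian $O(1/k_j)$ with respect to $Y$.

\begin{lemma}\label{lem:integral}
In these coordinates, the integral in \eqref{eq:second} is at most $(1+C\eps)|w|^2$.
\end{lemma}

\begin{proof}
\step{Step 1.}
Let $H_1$ be the last sum in \eqref{eq:H}, viewed as a function of $(z,Y,P,\eta)$. We claim that its Hessian has norm $O(\eps)$ along $\gamma$. Recall that $T_j\lesssim k_j$ and $|\nabla T_j|\lesssim r_j$ there.

Each $\kappa$-term has Hessian $O(\kappa)$. By Lemma~\ref{lem:Gamma}, $\Gamma_j$ has size $O(k_{j-1})$, gradient $O(r_{j-1})$ and Hessian $O(1/R)$. So each coupling term has Hessian $O(1/R)$.

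For $\sum_jy_j^2\Delta_j$, the $PP$-block is $O(1)$, as we saw in Section~\ref{sec:metric}. The $YY$-block is diagonal, with entries $2\Delta_j/k_j\lesssim1$. For the mixed block we use $\sum_j|\partial_e\Delta_j|\le2|P_e|$ and $\sum_e|P_e\partial_e\Delta_j|=2\Delta_j$. For $t\in\R^N$, Cauchy--Schwarz gives
\[
 \sum_e\Big(\sum_j\frac{|t_j\partial_e\Delta_j|}{r_j}\Big)^2
 \le\sum_e2|P_e|\sum_j\frac{t_j^2|\partial_e\Delta_j|}{k_j}
 =4\sum_j\frac{t_j^2\Delta_j}{k_j}\lesssim|t|^2 .
\]
This proves the claim. We also have $\|\nabla_zH_1\|_\infty\le\varrho$ and $\|v\|_\infty\lesssim1$.

\step{Step 2.}
Put $\eps_1=\eps+\mu-\mu_0$. Let primes denote derivatives along a unit-speed line in the variables $(q;\tilde p,\eta)$, and let $h$ be the momentum component of its direction. If level $i$ is active, there are fewer than $k_i$ middle indices, and
\[
 |\mu'|\lesssim\eps^3/r_i,\qquad |\mu''|\lesssim\frac1{N\sigma^2k_i}=\frac\eps{k_i}.
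\]
Otherwise $\mu'=\mu''=0$. In both cases $|\varphi'|+\|\varphi''\|_1\lesssim\eps_1$. As $\|P\|_\infty\lesssim1$, it follows that
\[
 |(P',\eta')-h|+\|P''\|_1\lesssim\eps_1,\qquad |z'|+\|z''\|_1\lesssim1 .
\]
By Step 1,
\[
 H''=|P'|^2+|\eta'|^2+\ip v{P''}+\ip{\nabla_zH_1}{z''}+O(\eps)=|h|^2+O(\eps_1).
\]
So $H_{pq}$ and $H_{qq}$ have norm $O(\eps_1)$. Since $\varphi_e\ge0$, we also have $H_{pp}\ge(1-C\eps)\mathrm{Id}$. The integrand in \eqref{eq:second} is therefore at most $(1+C\eps_1)|w|^2$, and Lemma~\ref{lem:J}(i) completes the proof.
\end{proof}

\subsection{The endpoint term}
Let $c$ be a unit-speed trajectory with $c(0)=x$, and let $w=\dot c(0)$ in the coordinates $q$. In this subsection, momenta, time derivatives and the quantities built from them refer to $c$ at time $0$. The trajectory $\gamma$ enters only through $\mu_0$, $\bar\nu$, $\bar\partial$ and its final momentum $p(1)$. Put
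\[
 M^2=\sum_{e\ \mathrm{middle}}P_e^2 .
\]

\begin{lemma}\label{lem:endpoint}
With all functions of position evaluated at $x$,
\begin{multline}\label{eq:endpoint}
 \mathcal E''(0)\le1+C\eps+C(\mu-\mu_0)M^2\\
 +C\eps\sum_j\chi_j|y_j\bar\nu_j|\,(T_j+M)+\kappa\sum_j\chi_jy_j^2T_j\,\bar\partial\psi_j .
\end{multline}
\end{lemma}

\begin{proof}
If $P=0$, then $\ddot c=0$ and $|w|=1$, so Lemma~\ref{lem:integral} suffices. Assume $P\ne0$. Unit speed gives $|P|^2+|\eta|^2=1+O(\eps)$. Hence $\sum_j\Delta_j\lesssim1$ and $\sqrt{k_{j-1}L_j}\lesssim r_j/R$. The equations of motion give
\[
 |r_j\dot y_j-\eta_j|+|\Gamma_j|\le\varrho,\qquad |\dot y_j|+|\dot u_j|+|\dot\chi_j|\lesssim1/r_j,\qquad k_j|\dot\nu_j|\le C_\eps .
\]
Let $h=(\dot\mu\,a_eP_e)_e$. Then $\|\dot P-h\|_1\le\varrho$. If level $i$ is active, then $\|h\|_1\lesssim\eps^3M$ and $|h|\lesssim1/r_i$. Otherwise $h=0$.

\step{Step 1: the cube coordinates.}
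We claim that $\|\dot v\|_1\lesssim\eps$. By Lemma~\ref{lem:Q}(ii),(iii),
\[
 \|\nabla\Delta_j\|_1\le\|\nabla T_j\|_1\lesssim r_j\sqrt{\Delta_j}.
\]
Grouping the terms as in \eqref{eq:H}, we get
\[
 \Big\|\sum_j\dot f_j\nabla T_j\Big\|_1\lesssim\eps\sum_jr_j|\dot y_j|\sqrt{\Delta_j}+\kappa N\lesssim\eps .
\]
Next consider $\sum_jf_j\nabla^2T_j\,\dot P$. By Lemma~\ref{lem:Q}(v), we may replace $\dot P$ by $h$ at the cost of $\varrho$. If $i$ is active, the levels $j\ge i$ contribute $O(\eps\|h\|_1)$, by \eqref{eq:f}. Each level $j<i$ contributes $O(r_j|h|)=O(1/R)$. Finally, each term of \eqref{eq:Gdot} has $\ell_1$-norm at most $\varrho$, by Lemma~\ref{lem:Gamma}(i),(iv). This proves the claim.

Since $\dot Z_e=\exp(\varphi_e)v_e$, we obtain
\[
 \|\ddot Z\|_1\lesssim\eps+(\mu-\mu_0)M^2,\qquad |w|^2\le1+C\eps+C(\mu-\mu_0)M^2 .
\]
By Lemma~\ref{lem:apriori}, the $Z$-components of $p(1)$ are $O(1)$. So the integral in \eqref{eq:second} and the $Z$-part of $\ip{p(1)}{\ddot c}$ together are bounded by the first line of \eqref{eq:endpoint}.

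\step{Step 2: the auxiliary coordinates.}
The $Y$-part of $\ip{p(1)}{\ddot c}$ is $\sum_j\bar\nu_jk_j\ddot y_j$. By \eqref{eq:nu}, \eqref{eq:yy} and Lemma~\ref{lem:Gamma}(ii),
\begin{multline*}
 k_j\ddot y_j=O(\eps\Delta_j+\eps\eta_j^2+\kappa+\varrho)+\eps\chi_jy_j\,O(T_j+M)\\
 +\kappa\sum_{i<j}\chi_iy_i^2T_i\,\partial_j\psi_i-\Pi\,\partial_j\mu .
\end{multline*}
Multiply by $\bar\nu_j=O(1)$ and sum over $j$. The first term contributes $O(\eps)$, and the next two give the second line of \eqref{eq:endpoint}. The last gives $-\Pi\,\bar\partial\mu$, which vanishes unless some level $i$ is active. In that case $\bar\partial u_i\le2\sigma$ by Lemma~\ref{lem:J}(iii). Since $\Theta'\le0$ and $0\le\Pi\lesssim1$, \eqref{eq:dmu} gives $-\Pi\,\bar\partial\mu\le C\eps^3\sigma$.
\end{proof}

\begin{theorem}\label{thm:concave}
The space $X$ is $(1+C\eps)$-concave, where $C$ depends only on $\Lambda$.
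\end{theorem}

\begin{proof}
We first show that $\mathcal E''(0)\le1+C\eps$. By Lemma~\ref{lem:J}(iii),
\[
 \chi_j\bar\partial\psi_j\le\exp(-\psi_j)(\psi_j+C_\eps\beta)\le1 .
\]
So the positive terms of the last sum in \eqref{eq:endpoint} contribute $O(\kappa N)=O(\eps)$. By Lemma~\ref{lem:J}(ii), the levels $j\ge J-2$ of the preceding sum also contribute $O(\eps)$. It remains to control
\[
 \mathcal R=(\mu-\mu_0)M^2+\eps\sum_{j<J-2}\chi_j(T_j+M).
\]

\step{Case 1: $J\le2$, or $u_{J-2}(x)\ge\sigma$.}
By Lemma~\ref{lem:domain}(iii), $u_j(x)\ge\sigma$ for all $j\le J-2$. Hence $\mu-\mu_0\le2\Lambda/N$. For $j<J-2$ we have $\chi_j\le\exp(-\tau\sigma)\le1/N$. Thus $\mathcal R\lesssim\eps$.

\step{Case 2: $J\ge3$ and $u_{J-2}(x)<\sigma$.}
Put $i=J-2$. By Lemma~\ref{lem:domain}, $M^2\lesssim T_i$ and $\chi_iy_i^2\ge1/2$. Therefore
\[
 \mathcal R\lesssim T_i+\eps N\big(T_i+\sqrt{T_i}\big)\lesssim\eps+\eps N^2T_i=\eps+\eps^{-9}T_i .
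\]
By Lemma~\ref{lem:J}(iv), the term $j=i$ of the last sum in \eqref{eq:endpoint} is at most
\[
 -\kappa\tau^2\sigma T_i/16=-\eps^{-12}T_i/16 .
\]
For small $\eps$ this absorbs $C\eps^{-9}T_i$. So $\mathcal E''(0)\le1+C\eps$ in both cases.

\smallskip
Now let $c$ be a unit-speed geodesic of $X$. Let $o\in X'$ satisfy $\Phi(o)>-\beta$, and suppose that its $z$-coordinate differs from that of every point of $c$. For each $s_0$, a minimizing geodesic $\gamma$ from $o$ to $c(s_0)$ is a trajectory with $P\ne0$. By \eqref{eq:stay} it lies in the open set $\{\Phi>-\beta\}$, so its small variations remain in $X'$. Hence
\[
 \tfrac12\dd(o,c(s_0+s))^2\le\mathcal E(s)
\]
for small $s$, with equality at $s=0$. A continuous function that has at each point an upper support function with non-positive second derivative is concave. So
\[
 s\longmapsto\dd(o,c(s))^2-(1+C\eps)s^2
\]
is concave. Since $n\ge2$, every point of $X$ is a limit of such points $o$. This proves \eqref{eq:S}.
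\end{proof}

\section{Hamming cubes and Lipschitz extension}\label{sec:cubes}
It remains to estimate the distances between the points $x_z$.

\begin{proposition}\label{prop:cube}
With $K=\exp(\Lambda)\,r_N$, we have $\dd(x_z,x_{z^e})\le5/\Lambda$ and
\[
 (1-C\eps)|z-z'|-K\le\dd(x_z,x_{z'})\le(1+C\eps)|z-z'|+K .
\]
\end{proposition}

\begin{proof}
We measure lengths by \eqref{eq:F}. To join $x_z$ to $x_{z^e}$, first keep $z$ fixed and raise each $\xi_j$ from $0$ to $1/k_j$. This has length $O(\sum_j1/r_j)=O(1/R)$. Now $1/k_j\le u_j\le\sigma/2$ for all $j$, so $\mu=\Lambda$. Next move $z_e$ across $[0,1]$. This path stays in $X$, because
\[
 G_{j,E}\ge1-\exp(-1/k_j)-2\sigma/k_j\ge0 .
\]
Its length is at most $(1+C\eps)(4/\Lambda+\exp(-\Lambda))$. Finally, return $y$ to $\mathbf 1$. The total length is at most $5/\Lambda$.

For the upper bound, move $y$ to $0$, where $\mu=0$. Then follow the segment from $z$ to $z'$, and move $y$ back. The two moves in $y$ have total length at most $8r_N\le K$.

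For the lower bound, let $D$ be the set of indices at which $z$ and $z'$ differ, so that $\#D=|z-z'|^2$. At a point where $\mu\ne0$, some $u_j$ is less than $\sigma$. By Lemma~\ref{lem:domain}(i), at every point of $\Omega$ at most $k_N$ indices satisfy $\mu a_e\ne0$. Along any path, Cauchy--Schwarz therefore gives
\[
 \sum_{e\in D}|\dot z_e|\le(1+C\eps)\big(|z-z'|+K\big)F .
\]
Integrating yields $(1+C\eps)\,\dd(x_z,x_{z'})\ge|z-z'|^2/(|z-z'|+K)\ge|z-z'|-K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Take $\Lambda=5/\delta$. Then take $\eps$ so small that $C\eps\le\min\{\delta,S-1\}$, and then take $R$ large. For $n\ge k_N$, apply Theorem~\ref{thm:concave} and Proposition~\ref{prop:cube}. For smaller $n$, restrict to a subcube.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
For each $i\ge2$, apply Theorem~\ref{thm:A} with $\delta=1/i$ and with $n$ so large that $\delta\sqrt n\ge4K$. Call the resulting space $X_i$. Its cube has edges at most $\delta$ and diagonals at least $\sqrt n/4$. So the constant in \eqref{eq:enflo} for $X_i$ is at least $i/4$.

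Rescale $X_i$ to have diameter $2^{-i}$, and let $X_S$ be the $\ell_2$-product of the rescaled spaces. It is compact and geodesic. The components of a constant-speed geodesic in $X_S$ are constant-speed geodesics, so summing \eqref{eq:S} shows that $X_S$ is $S$-concave. It contains a rescaled copy of every $X_i$, so it does not have Enflo type $2$. By \cite[Proposition~1]{NS}, it does not have Markov type $2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
We use a net argument of the kind found in \cite{JL}. Work in $X_i$ before rescaling. Let $\mathcal N$ be a maximal $\delta\sqrt n$-separated subset of $(\{0,1\}^n,|\cdot|)$, and put $f(x_z)=z\in\ell_2$ for $z\in\mathcal N$. Distinct $z,z'\in\mathcal N$ satisfy $\dd(x_z,x_{z'})\ge|z-z'|/4$, so $f$ is $4$-Lipschitz.

Suppose that $f$ has an $M$-Lipschitz extension $\tilde f:X_i\to\ell_2$. Every vertex $z$ is within $\delta\sqrt n$ of some $z'\in\mathcal N$, and then $\dd(x_z,x_{z'})\le2\delta\sqrt n$. Hence
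\[
 |\tilde f(x_z)-z|\le(2M+1)\delta\sqrt n\qquad\text{for all }z .
\]
By \eqref{eq:enflo} in $\ell_2$, some $z$ satisfies $|\tilde f(x_z)-\tilde f(x_{\mathbf 1-z})|\le M\delta\sqrt n$. The triangle inequality gives $1\le(5M+2)\delta$, that is, $M\ge(i-2)/5$. Rescaling and letting $i\to\infty$ proves the theorem.
\end{proof}

\section{Further problems and discussion}\label{sec:problems}
Our scales are very widely separated, so the proof does not give a violation of \eqref{eq:enflo} by a power of $n$. Exponents below $2$ are therefore not decided here.

\begin{problem}
Does every $S$-concave space have Enflo type $p$, or Markov type $p$, for all $p<2$? If not, how does the best exponent depend on $S$?
\end{problem}

The examples have boundary, and their tangent norms vary with the point. Reversible Berwald spaces of non-negative flag curvature form a more rigid class of $S$-concave spaces \cite{OhtaFinsler}.

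\begin{problem}
Is the Markov type $2$ constant of a complete reversible Berwald space of non-negative flag curvature bounded in terms of the smoothness constant of its tangent norm alone?
\end{problem}

\end{document}
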